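\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\Mq}[1]{\overline{M^{(#1)}}}

\title{When Are Self-Avoiding Walks on Percolation Clusters Multifractal?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study rigorously the disorder-averaged moments of the probabilities with
which a self-avoiding walk (SAW) visits the sites of a critical percolation
cluster. For kinetically weighted walks in two dimensions we prove
multifractality: the exponent of the $q$th moment decreases strictly with
$q\ge0$ and tends to the dimension of the red sites. For equally weighted
walks we prove the opposite, in every dimension $d\ge2$: all moments with
$q>0$ agree up to constant factors, and those with $q<0$ obey no power law.
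In two dimensions the positive moments collapse in this way for general
Boltzmann weights, including chains of fixed length.
\end{abstract}

\section{INTRODUCTION}

A self-avoiding walk (SAW) on a percolation cluster at the threshold $p_c$ is
the standard model of a linear polymer in a strongly disordered medium. Its
size $R$ and its length $N$ are expected to satisfy $R\sim N^{\nu_{p_c}}$,
with an exponent different from that of the regular lattice \cite{MH,FJ}.

Finer information is carried by the probabilities $w(v)$ that the walk visits
the various sites $v$. One writes
\begin{equation}\label{mom}
M^{(q)}=\sum_{v:\,w(v)>0}w(v)^q,\qquad \Mq q\sim R^{1/\nu^{(q)}},
\end{equation}
where the bar is the disorder average. Thus $M^{(0)}$ is the mass of the
backbone and $M^{(1)}$ the mean length of the walk. The walk is called
multifractal if the exponents in (\ref{mom}) are not affine in $q$.

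Following Refs.~\cite{MH,FBFH}, Janssen and Stenull \cite{JS1,JS2} computed
$\nu^{(q)}$ to second order in $6-d$. They distinguished \emph{static}
weights, equal for all walks, from \emph{kinetic} weights, which split evenly
at each ramification. Their spectrum belongs to the kinetic rule. The static
rule turned out not to be renormalizable in their scheme, and real-space
arguments suggest that it is governed by a strong-disorder fixed point
\cite{LDM}. Blavatska and Janke \cite{BJ1,BJ2} measured $\nu^{(q)}$ in
$d=2,3,4$ by chain-growth simulations, which Ref.~\cite{JS2} classifies as
kinetic. They found a spectrum close to the resummed series. In $d=2$ the
backbone dimension is now known exactly \cite{NQSZ}. For the dependence on
$q>0$, however, we know of no rigorous result under either rule.

In this paper we prove that the kinetic walk is multifractal in $d=2$
(Theorem~\ref{kin}), and that the static spectrum is constant on $q>0$ in all
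dimensions $d\ge2$ (Theorem~\ref{stat}). The second result is a form of path
localization. Its closest rigorous relatives concern directed polymers
\cite{Cha,BC,Full} and the gap between quenched and annealed connective
constants on supercritical planar clusters \cite{Lac}.

\section{METHODS}

\subsection{Model}

Each site of $\mathbb Z^d$ is open with probability $p=p_c$, independently.
We write $|\cdot|$ for the maximum norm, $\Lambda_n(v)=\{x:|x-v|\le n\}$ and
$\Lambda_n=\Lambda_n(0)$. A walk $\gamma$ has $|\gamma|$ sites and is open if
all of them are. Let $\Gamma_R$ be the set of SAWs from $0$ stopped on first
reaching norm $R$. Let $\theta_R$ be the probability that one of them is open.

The \emph{kinetic walk} chooses each step uniformly among those after which it
can still be completed to an open walk of $\Gamma_R$.

A \emph{static walk} is an open walk $\gamma$ drawn with probability
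$a(\gamma)/Z$. The weights $a\ge0$ do not depend on the disorder, and $Z$ is
their sum over open walks. We treat two cases.
\begin{itemize}
\item[(A)] $d\ge2$, and $a(\gamma)=\lambda^{|\gamma|}$ on $\Gamma_R$ with
$\lambda\ge1$. For $\lambda=1$, $w(v)$ is the fraction of the open walks that
pass through $v$.
\item[(B)] $d=2$, and $a$ is any weight on SAWs from $0$ that stay in
$\Lambda_R$ and have at least $R$ sites, such that $\PP(Z>0)\ge R^{-A}$ for a
fixed $A$. Examples are $\Gamma_R$ and the set of all $R$-step SAWs, with any
fugacity, stiffness or self-attraction.
\end{itemize}
If there is no open walk we set $w=0$. The bar denotes the expectation
conditioned on there being one. Since power laws are not known to hold, we put
\[
\tau(q)=\limsup_{R\to\infty}\frac{\log\Mq q}{\log R},
\]
which equals $1/\nu^{(q)}$ whenever (\ref{mom}) is valid. Positive constants
$c,C$ may change from line to line and never depend on $R$. We take $R$ large
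and omit integer parts.

\subsection{Known percolation estimates}

Besides the Harris and BK inequalities \cite{Gri} we use the following facts.
The last three concern $d=2$, where closed paths may take diagonal steps.
\begin{itemize}
\item[(P1)] $\sum_{|y|=m}\PP(0\leftrightarrow y\text{ in }\Lambda_m)\ge c$ for
all $m$ \cite{Ham}. In particular $\theta_R\ge cR^{1-d}$.

\item[(P2)] Open and closed crossings of regions of fixed shape have
probabilities bounded away from $0$ and $1$ (the RSW bounds \cite{Kes82}), and
$\theta_{R/8}\le C\theta_R$. By Menger's theorem and BK, the least number of
sites whose closure blocks all open crossings of such a region has an
exponential tail, uniformly in the scale.

\item[(P3)] (Refs.~\cite{Kes87,Nol}.) Let $\pi(m,n)$ be the probability that
four arms, alternately open and closed, cross $\Lambda_n\setminus\Lambda_m$,
and let $\pi(n)=\pi(1,n)$. Then
\[
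c\,\pi(l,m)\pi(m,n)\le\pi(l,n)\le\pi(l,m)\pi(m,n),\qquad
\pi(m,n)\ge c\,(m/n)^2 .
\]
Three alternating arms in a half-plane have probability at most $C(m/n)^2$.
Arms can be separated in the following sense. Fix disjoint sectors E, N, W, S
around the four half-axes. Let $\mathcal A(m,n)$ be the four-arm event in
which, at radii $\le2m$ and $\ge n/2$, the open arms lie in E and W and the
closed arms in N and S. Then $\PP(\mathcal A(m,n))\ge c\,\pi(m,n)$ for
$n\ge16m$ and $m\ge m_0$, a constant.

\item[(P4)] There is $\alpha>0$ such that, with probability tending to $1$,
every open path in $\Lambda_{2n}$ of diameter at least $n$ has at least
$n^{1+\alpha}$ sites \cite{AB}.
\end{itemize}
The mean number of red (singly connected) sites in the bulk is of order
$R^2\pi(R)$. Its exponent is the inverse of the correlation length exponent
$\nu_p$ \cite{Con,Kes87}.

\subsection{Avoiding a set}

The kinetic walk will be controlled through one deterministic estimate. Its
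point is that the cost of avoiding a set does not depend on the length of the
detour.

\begin{lemma}\label{avoid}
Let $U$ be a set of sites with at most $k$ open neighbours outside $U$. Suppose
that the kinetic walk built so far can be completed to an open walk of
$\Gamma_R$ disjoint from $U$. Then it avoids $U$ with conditional probability
at least $(2d)^{-2k}$.
\end{lemma}

\begin{proof}
Call these neighbours ports. Let $G_t$ be the graph of open sites of
$\Lambda_R\setminus(U\cup\{\gamma_0,\dots,\gamma_{t-1}\})$, with an extra
vertex $\infty$ joined to its sites of norm $R$. The walk is \emph{safe} at
time $t$ if it has not met $U$ and $\gamma_t$ is connected to $\infty$ in
$G_t$. The time is \emph{critical} if the walk is safe but some permitted step
makes it unsafe.

Partition the ports and $\infty$ according to connectivity in $G_t$, with ports
outside $G_t$ as singletons. As $t$ grows this partition can only become finer,
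so it changes at most $k$ times.

Let $t$ be critical, with an unsafe step to $y$, and suppose $\gamma_t$ is not
a port. Then $y\notin U$. The step is permitted, so it has an open completion,
and this completion must enter $U$. Hence in $G_{t+1}$ the site $y$ is
connected to a port $z$ but not to $\infty$. In $G_t$, however, $z$ is
connected to $\infty$ through $y$ and $\gamma_t$. As $G_{t+1}$ does not depend
on the step actually taken, the partition changes at this time.

The walk sits on a port at most $k$ times, so there are at most $2k$ critical
times. At each of them it stays safe with probability at least $1/(2d)$, and at
all other times it stays safe surely.
\end{proof}

\subsection{Inserting entropy}

For case (A) we need regions that carry many walks at a small cost in
probability, and a way of attaching them to a given walk. Put $h=2m(m+1)$. A
\emph{tube} is a copy of $[0,h]\times[0,2m]\times[0,4m+1]^{d-2}$, and a
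\emph{double tube} is a copy of $[0,h+1]\times[0,4m+1]^{d-1}$.

\begin{lemma}\label{tube}
Let $m$ be large. Let $g,g'$ lie in opposite end faces of a tube, or be
distinct sites in one end face of a double tube. With probability at least
$e^{-Cm\log m}$, at least $e^{cm^2}$ open SAWs join $g$ to $g'$ inside it.
\end{lemma}

\begin{proof}
Consider a tube. By (P1) and symmetry, some $y$ with $y_1=m$ is joined to $0$
in $\Lambda_m$ with probability at least $cm^{1-d}$. By reflection and the
Harris inequality, as in Ref.~\cite{Cerf}, $0$ is joined to $2me_1$ in
$\Lambda_m\cup\Lambda_m(2me_1)$ with probability at least $cm^{2-2d}$. Chain
$m$ such connections and open $O(m)$ sites at the two ends. This gives
$P_0:=\PP(g\leftrightarrow g'\text{ in the tube})\ge e^{-Cm\log m}$.

We now use a modification argument in the spirit of Ref.~\cite{BK}. Order the
paths from $g$ to $g'$ by length, breaking ties in a fixed way, and let
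$\sigma$ be the first open one. Let $K_z$ be the set of tube sites within
$\ell^1$-distance $2$ of a tube site $z$. We consider only those $z$ with
$g,g'\notin K_z$. If $\sigma$ meets $K_z$, this remains true after opening all
of $K_z$, because the new first path is either the old one or uses a newly
opened site. Hence
\[
\PP(\sigma\text{ meets }K_z,\ K_z\text{ open})\ge c\,\PP(\sigma\text{ meets }K_z).
\]
Let $X$ count the $z$ for which the event on the left occurs. Then
$\EE X\ge cm^2P_0$. Also $X\le Cm^{d+1}$, and $X=0$ unless $\sigma$ exists. It
follows that $\PP(X\ge cm^2)\ge cm^{1-d}P_0$.

For each $z$ counted by $X$, some edge of $\sigma$ near $z$ lies in an open
unit square. Indeed, let $y$ be a site of $\sigma$ that is $\ell^1$-closest to
$z$. If $y=z$, either edge at $y$ will do. Otherwise one of the two edges at
$y$ is perpendicular to an axis $i$ with $y_i\ne z_i$. Shifting this edge along
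$i$ towards $z$ puts both its ends in $K_z$.

Thus $X\ge cm^2$ yields $cm^2$ disjoint such squares. Being shortest, $\sigma$
meets each of them in two or three consecutive sites. In each square separately
it can be rerouted the other way round, which gives $2^{cm^2}$ open SAWs.

In a double tube let $g,g'$ lie in the face $x_1=0$, with $g_2\le g_2'$. Within
this face open straight paths from $g$ to $x_2=0$ and from $g'$ to $x_2=4m+1$.
They are disjoint. The part $x_1\ge1$ consists of two tubes, to which we apply
the first case with adjacent far endpoints.
\end{proof}

\begin{lemma}\label{attach}
Measure $\ell^1$-distances from a site $z$, and let a SAW $\gamma$ with
$|\gamma|\ge2$ be at distance $\rho>4d$. Suppose that at most one endpoint of
$\gamma$ is at distance $\rho$, and that no endpoint shares a coordinate with
$z$. Then there are a site $y$ at distance $\rho+1$ and distinct neighbours
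$u,u'$ of $y$ at distance $\rho$ such that $uy$ is an edge of $\gamma$, and
either $u'\notin\gamma$ or $yu'$ is also an edge of $\gamma$.
\end{lemma}

\begin{proof}
Take $z=0$. Let $T$ be the set of sites of $\gamma$ at distance $\rho$. Let $Y$
be the set of their neighbours along $\gamma$, which are all at distance
$\rho+1$. Suppose the claim fails. Then no site of $Y$ is joined by $\gamma$ to
two sites of $T$, so $|Y|\ge2|T|-1$. Moreover every lattice neighbour of $Y$ at
distance $\rho$ belongs to $T$. The set $T$ cannot be a single endpoint, since
the adjacent site of $Y$ would then have $d\ge2$ such neighbours. Therefore
$|Y|\ge\frac32|T|$.

Let each $y\in Y$ send mass $|y_i|/(\rho+1)$ to $y-\mathrm{sgn}(y_i)e_i$, for
every $i$. Each $y$ sends total mass $1$. Each site of $T$ receives at most
$(\rho+2d)/(\rho+1)<\frac32$. This is a contradiction.
\end{proof}

\subsection{Atypical regions}

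Fix $0<\beta<\min(\alpha/4,1/10)$. Call $v$ \emph{$L$-bad} if $\Lambda_L(v)$
contains more than $p|\Lambda_L|+L^{d/2+\beta}$ open sites. In case (B), also
call it $L$-bad if some open path from $v$ to distance $L$ has fewer than
$L^{1+2\beta}$ sites. Otherwise $v$ is \emph{$L$-good}. Being $L$-bad is an
increasing event determined by $\Lambda_L(v)$. Part (ii) below is an estimate
of the greedy lattice animal type \cite{CGGK}.

\begin{lemma}\label{bad}
Let $L$ be large and $J=\exp(L^{\beta/3})$.
\begin{itemize}
\item[(i)] $\PP(v\text{ is $L$-bad})\le\exp(-L^\beta)$.
\item[(ii)] Suppose $J\le\sqrt R$. With probability at least
$1-2^{1-\sqrt R}$, every SAW $\gamma$ from $0$ with $|\gamma|\ge R$ has at most
$2|\Lambda_L||\gamma|/J$ sites within distance $L$ that are $(L/2)$-bad.
\end{itemize}
\end{lemma}

\begin{proof}
(i) By Hoeffding's inequality the excess of open sites has probability at most
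$\exp(-cL^{2\beta})$. In case (B), tile the plane by squares of side
$n=\sqrt L$. Call a tile fast if some open path from it to distance $n$ has
fewer than $n^{1+\alpha}$ sites. This event depends on the surrounding
$3\times3$ block of tiles, and by (P4) its probability $\epsilon_n$ tends to
$0$.

The tiles visited by a path from $v$ to distance $L$ include a self-avoiding
chain of $j=L/(4n)$ tiles starting at the tile of $v$. There are at most $4^j$
chains, and each contains $j/25$ tiles with disjoint blocks. Except with
probability $8^j\epsilon_n^{j/50}\le e^{-j}$, in every chain at least half of
these tiles are not fast. An open path then has at least
$jn^{1+\alpha}/50\ge L^{1+2\beta}$ sites.

(ii) Suppose $\gamma$ violates the bound, and put
$j=\lceil|\gamma|/J\rceil\ge\sqrt R$. We can select $j$ of the bad sites at
mutual distances greater than $L$. Order them along $\gamma$ as
$v_1,\dots,v_j$ and put $v_0=0$. Then
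$\sum_i|v_i-v_{i-1}|\le|\gamma|+2Lj\le3Jj$. The number of such sequences is at
most $e^{3j}(\sum_xe^{-|x|/J})^j\le(CJ^d)^j$. By independence and (i), one of
them consists of bad sites with probability at most
$(CJ^de^{-(L/2)^\beta})^j\le2^{-j}$. Now sum over $j\ge\sqrt R$.
\end{proof}

\section{RESULTS}

\subsection{Kinetic weights}

\begin{theorem}\label{kin}
For the kinetic walk in $d=2$ the following hold.
\begin{itemize}
\item[(a)] For every $q\ge0$ there is $\eta>0$ such that
$\Mq q\ge cR^{2+\eta}\pi(R)$.
\item[(b)] For every $\epsilon>0$ and all sufficiently large $q$,
$\Mq q\le CR^{2+\epsilon}\pi(R)$.
\item[(c)] For all $0\le q<q'$ there is $\eta'>0$ such that
$\Mq{q'}\le CR^{-\eta'}\,\Mq q$.
\end{itemize}
Hence $\tau$ is convex and strictly decreasing on $[0,\infty)$, and it is not
affine. As $q\to\infty$ it tends to the red-site dimension
$\limsup_R\log(R^2\pi(R))/\log R$.
\end{theorem}

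\begin{proof}[Proof of (a)]
We count places that fail to be red only because of bypasses on a few scales.
Fix $v\in\Lambda_{R/20}(\frac R2e_1)$, and measure radii and sectors from $v$.

For $m\le R/128$ let $\mathcal A(m,\infty)$ be the following event outside
$\Lambda_m(v)$. Four arms leave $\Lambda_m(v)$ and lie in their sectors at
radii $\le2m$. The W arm leads to $0$ and the E arm to norm $R$. The two closed
arms join into a path in $\Lambda_{R-1}$ that, together with $\Lambda_m(v)$,
surrounds $0$. Prolonging the arms of $\mathcal A(m,R/8)$ along disjoint
corridors, we get from (P2), (P3) and the Harris inequality
\[
\PP(\mathcal A(m,\infty))\ge c\,\pi(m,R)\,\theta_R .
\]

Let $m_j=256^jm_0$ for $1\le j\le n$, where $n$ is maximal with
$m_n\le R/2048$. The $j$th \emph{gap} is the annulus of radii $(m_j,16m_j]$. A
\emph{link} over it in a given sector consists of three crossings of that
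sector: a radial one from $m_j/2$ to $32m_j$, and transversal ones within the
radii $[m_j/2,m_j]$ and $(16m_j,32m_j]$. For $I\subset\{1,\dots,n\}$ let $H_I$
be the event that
\begin{itemize}
\item $\Lambda_{m_0}(v)$ is open;
\item $\mathcal A(\cdot,\cdot)$ occurs in each of the $|I|+1$ ranges of radii
left when the gaps $j\in I$ are removed from $(m_0,\infty)$;
\item each gap $j\in I$ contains an open circuit around $v$, and has open links
in E and W.
\end{itemize}
The events $H_I$ are disjoint, because a gap $j\notin I$ is crossed by a closed
arm and so contains no open circuit. The arm events are independent of each
other. They are also increasing in all sites on which the circuits and open
links depend. The Harris inequality in those sites, with (P2) and (P3), gives
\begin{equation}\label{HI}
\PP(H_I)\ge c^{|I|+1}\pi(R)\,\theta_R .
\end{equation}

Let $D_j$ be the least number of sites whose closure creates closed links over
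gap $j$ in N and S. By (P2) the $D_j$ have uniform exponential tails. They are
independent, as $D_j$ depends only on the radii $[m_j/2,32m_j]$. Remove these
radii for all $j\in I$. The event $H_I$ implies four arms in each remaining
annulus up to radius $R/8$, and an open path from $0$ to norm $R/8$. By
independence, (P2) and (P3),
\[
\PP\Big(H_I,\ \sum_{j\in I}D_j>K(|I|+1)\Big)
\le(Ce^{-cK})^{|I|+1}\pi(R)\,\theta_R .
\]
For a large constant $K$ this is at most half the right side of (\ref{HI}).

On the rest of $H_I$, let $U$ be the set of at most $K(|I|+1)$ sites to be
closed. The open arms, the open links and the central box contain a walk of
$\Gamma_R$ avoiding $U$. The closed arms and links force every open walk
avoiding $U$ through $\Lambda_{m_0}(v)$. By Lemma~\ref{avoid} with $k=4|U|$,
some site of this box has $w\ge c\,4^{-8K(|I|+1)}$. Summing over $I$,
\[
\EE\sum_{u\in\Lambda_{m_0}(v),\ w(u)>0}w(u)^q
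\ge c\,(1+c\,4^{-8Kq})^{n}\,\pi(R)\,\theta_R .
\]
Since $n\ge c\log R$, summation over $v$ proves (a).
\end{proof}

\begin{proof}[Proof of (b)]
Fix a large integer $b$ and a site $v\in\Lambda_R\setminus\{0\}$. Consider the
scales $m=b,b^2,\dots$ with $bm\le|v|/4$, and put
$V_m=\Lambda_{bm}(v)\setminus\Lambda_{2m}(v)$. Call $m$ a bulk scale if
$\Lambda_{bm}(v)\subset\Lambda_{R-1}$, and a boundary scale if
$\Lambda_{2m}(v)\not\subset\Lambda_{R-1}$. At most one scale is neither, and we
discard it. A scale is \emph{favourable} if both of the following hold.
\begin{itemize}
\item[(i)] Some set of at most $K$ sites blocks all open crossings of
$\Lambda_{2m}(v)\setminus\Lambda_m(v)$.
\item[(ii)] For a bulk scale, at most one open cluster of $V_m$ crosses $V_m$.
For a boundary scale, no such crossing cluster is contained in $\Lambda_{R-1}$.
\end{itemize}
Failure of (ii) produces four alternating arms in the bulk case, and three
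alternating half-plane arms in the boundary case. So by (P2) and (P3), for
$K=K(b)$ large, a scale is unfavourable with probability at most
$C_1\pi(m,bm)$, where $C_1$ does not depend on $b$. Different scales are
independent.

Let $m$ be favourable. Let $U$ consist of $\Lambda_m(v)$ and of all sites
reached from it through open sites outside the blocking set. Then
$U\subset\Lambda_{2m}(v)$, and $U$ has at most $K$ open neighbours outside it.

Stop the walk when it first enters $\Lambda_{bm}(v)$, so that no earlier site
lies in $V_m$. We claim that it has a completion avoiding $U$. Take any open
completion, and suppose that it enters $\Lambda_{2m}(v)$. At a bulk scale, its
first inward crossing and its last outward crossing of $V_m$ lie in the same
cluster of $V_m$, through which we can bypass $U$. At a boundary scale, the
cluster of its first inward crossing reaches norm $R$ within $V_m$. This proves
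the claim.

By Lemma~\ref{avoid} the walk goes on to reach $\Lambda_m(v)$ with conditional
probability at most $\kappa=1-4^{-2K}$. Therefore $w(v)\le\kappa^{f}$, where
$f$ is the number of favourable scales.

The number $f$ is determined by $\Lambda_{|v|/4}(v)$. Given any configuration
in this box, $0$ is connected to norm $R$ with probability at most $C\theta_R$.
Indeed, an open circuit in $\Lambda_{|v|/2}(v)\setminus\Lambda_{|v|/4}(v)$
makes the box irrelevant for the connection, and by (P2) and the Harris
inequality it costs only a constant factor.

Take $q$ so large that $\kappa^q\le\inf_m\pi(m,bm)$. By (P3),
\[
\overline{w(v)^q}\le C\prod_m(C_1+1)\,\pi(m,bm)
\le C(b)\,C_2^{\log|v|/\log b}\,\pi(|v|),
\]
with $C_2$ independent of $b$. For large $b$ this is at most
$C|v|^{\epsilon/2}\pi(|v|)$. Finally $\pi(|v|)\le C(R/|v|)^2\pi(R)$ by (P3),
and summation over $v$ proves (b).
\end{proof}

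\begin{proof}[Proof of (c)]
Take $\eta$ from (a), and $Q>q'$ from (b) with $\epsilon=\eta/2$. Write
$q'=(1-t)q+tQ$. H\"older's inequality gives
\[
\Mq{q'}\le\big(\Mq q\big)^{1-t}\big(\Mq Q\big)^{t}\le CR^{-t\eta/2}\,\Mq q .
\]
H\"older's inequality also shows that $\tau$ is convex. Its limit follows from
(a) and (b). A strictly decreasing function with a finite limit is not affine.
\end{proof}

This establishes in $d=2$ the relation $\nu^{(\infty)}=\nu_p$ predicted in
Ref.~\cite{JS2} and observed in Ref.~\cite{BJ1}. It also shows that the limit
is not reached at any finite $q$.

\subsection{Static weights}

Let $N_\delta$ be the number of sites with $w(v)\ge\delta$.

\begin{theorem}\label{stat}
In cases (A) and (B), for every $r\in(0,1]$ there are $\delta>0$ and $C$ such
that
\begin{equation}\label{key}
\Mq r\le C\,\overline{N_\delta}.
\end{equation}
Consequently, for every $q>0$,
\begin{equation}\label{flat}
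c_q\,\Mq1\le\Mq q\le C_q\,\Mq1,\qquad\text{and so}\quad\tau(q)=\tau(1).
\end{equation}
In case (A), $\Mq q\ge\exp(c_qR^d)$ for every $q<0$.
\end{theorem}

The bounds (\ref{flat}) follow from (\ref{key}) with $r=\min(q,1)$, since
$\delta^sN_\delta\le M^{(s)}\le M^{(r)}$ for all $s\ge r$.

The idea behind (\ref{key}) is that a cheap change of the disorder in a rarely
visited box makes that box much more attractive. The next lemma makes this
precise. It combines fractional moments and a change of measure, as in
Ref.~\cite{Lac}, with insertion into a hole of the walk, as in Ref.~\cite{DKY}.
Let $W_L(v)$ be the probability that the walk meets $\Lambda_L(v)$.

\begin{lemma}\label{local}
Let $L$ be large, $L\le R^{1/4}$ and $v\in\Lambda_R$. For every increasing
event $F$,
\[
\EE\big[w(v)^r;\ v\text{ is $L$-good},\ F\big]\le e^{L^{\beta/4}}
\Big(\PP\big(W_L(v)\ge\tfrac12,\ F\big)+e^{-rL^{\beta/3}}\,\EE\,W_L(v)^r\Big).
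\]
\end{lemma}

\begin{proof}
Put $B=\Lambda_L(v)$ and $W=W_L(v)$. For a class $\mathcal C$ of walks let
$Z(\mathcal C)$ be the weight of its open members. Split $Z=Z_0+Z_1$ according
to whether the walk avoids or meets $B$. Then $Z_0$ does not depend on the
sites of $B$.

Define $\phi(0)=0$ and $\phi(t)=\min(1,t/Z_0)^r$ for $t>0$, with
$t/0=\infty$. This function is concave and nondecreasing. We have
$(Z(\mathcal C)/Z)^r\le\phi(Z(\mathcal C))$ and, for $\epsilon>0$,
\begin{equation}\label{phi}
\phi(\epsilon Z_1)\le\mathbf 1\{W\ge\tfrac12\}+(2\epsilon W)^r .
\end{equation}
A walk through $v$ is \emph{heavy} if it has at least $L^{d/2+2\beta}$ sites in
$B$, and \emph{light} otherwise.

\emph{Heavy walks.} Let $\mathcal H$ be their class. From the configuration
$\omega$ obtain $\omega'$ by closing each open site of $B$ independently with
probability $s=L^{-d/2-\beta}$. At a configuration with $k$ open sites in $B$,
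the density of the law of $\omega$ with respect to that of $\omega'$ is
\[
(1-s)^{-k}\Big(1+\frac{ps}{1-p}\Big)^{k-|B|}
=\exp\Big(\frac{s(k-p|B|)}{1-p}+O(s^2|B|)\Big).
\]
This is at most $C$ when $v$ is $L$-good. An open heavy walk stays open with
probability at most $e^{-L^\beta}$. Also $\omega'\in F$ implies $\omega\in F$.
Jensen's inequality, conditionally on $\omega$, therefore gives
\begin{equation}\label{heavy}
\begin{split}
\EE[\phi(Z(\mathcal H));\ v\text{ is $L$-good},\ F]
&\le C\,\EE[\phi(Z(\mathcal H)(\omega'));\ \omega'\in F]\\
&\le C\,\EE[\phi(e^{-L^\beta}Z_1);\ F].
\end{split}
\end{equation}
In case (B) every walk has more than $|B|$ sites and so leaves $B$. If $v$ is
$L$-good, all open walks through $v$ are then heavy, and the lemma follows from
(\ref{phi}) and (\ref{heavy}).

\emph{Light walks in case (A).} Put $m=\lceil L^{\beta/5}\rceil$ and
$\ell=m^3$. Let $\gamma$ be light, and let $\gamma^\circ\subset\Lambda_{R-1}$
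be $\gamma$ without its last site. At least $cL^d$ sites $z$ satisfy
$\|z-v\|_1\le L/4$ and $\Lambda_\ell(z)\subset\Lambda_{R-1}$. Of these, at most
$C\ell^dL^{d/2+2\beta}+CL^{d-1}=o(L^d)$ are within distance $\ell$ of
$\gamma^\circ$ or share a coordinate with one of its endpoints. Choose any
other $z$.

The $\ell^1$-distance $\rho$ from $z$ to $\gamma^\circ$ obeys
$\ell<\rho\le L/4+1$. The endpoints of $\gamma^\circ$ are $R-1$ apart, so
Lemma~\ref{attach} applies and provides $u,y,u'$. Choose coordinates with
$z=0$ and $y_1\ge y_i\ge0$ for all $i$. Then $y_1\ge m^3/d$. Consider the
double tube
\[
[\,y_1-5dm-h-1,\ y_1-5dm\,]\times\prod_{i\ge2}[\,y_i-4m-1,\ y_i\,].
\]
Join $u$ and $u'$ to its nearer end face by segments in direction $-e_1$. The
segments are disjoint, because $u-u'$ is not parallel to $e_1$.

Let $G$ be the union of the double tube and the segments, omitting those of
$u,u'$ that lie on $\gamma$. Every site of $G$ other than $u'$ has
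$\ell^1$-norm less than $\rho$. Every site of $G$ has its $i$th coordinate in
$[-\ell,y_i]$. So $G$ lies in $B$ and in the original cube $\Lambda_{R-1}$, and
it is disjoint from $\gamma$.

Call $(u,y,u',G)$ a slot. There are at most $CL^d$ slots. Assign to each light
walk one slot as above, and let $\mathcal C$ be the class of walks assigned to
a given slot. Then $Z(\mathcal C)$ does not depend on the sites of $G$.

Let $E$ be the event that the segment sites in $G$ are open and that the double
tube contains $e^{cm^2}$ open SAWs between the ends of the segments. This event
is increasing and determined by $G$. By Lemma~\ref{tube},
$\PP(E)\ge e^{-Cm\log m}$. On $E$ there are $e^{cm^2}$ detours from $u$ to $u'$
through $G$. If $u'\notin\gamma$, replace the edge $uy$ by a detour followed by
the edge $u'y$. Otherwise replace $u,y,u'$ by a detour.

Distinct pairs of an open walk in $\mathcal C$ and a detour give distinct open
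walks of $\Gamma_R$. These are longer than the originals and meet $B$. Since
$\lambda\ge1$, we get $Z_1\ge e^{cm^2}Z(\mathcal C)$ on $E$. The Harris
inequality in the sites of $G$ now yields
\begin{equation}\label{light}
\EE[\phi(Z(\mathcal C));F]\le\frac{\EE[\phi(Z(\mathcal C));E\cap F]}{\PP(E)}
\le e^{Cm\log m}\,\EE[\phi(e^{-cm^2}Z_1);F].
\end{equation}

As $r\le1$, we have
$w(v)^r\le\phi(Z(\mathcal H))+\sum_{\mathcal C}\phi(Z(\mathcal C))$. The lemma
follows from (\ref{phi})--(\ref{light}), because $m\log m=o(L^{\beta/4})$ and
$L^{\beta/3}=o(m^2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{stat}]
Let $S=\EE M^{(r)}$ and $L_k=2^kL_0$, with a large constant $L_0$. Let $k_*$ be
the first $k$ with $L_k^\beta\ge(\log R)^2$. For large $R$, Lemmas~\ref{bad}
and~\ref{local} apply at all scales $k\le k_*$.

Classify each site $v$ by the first $k\le k_*$ at which it is $L_k$-good. Sites
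with no such $k$ contribute at most $|\Lambda_R|e^{-(\log R)^2}$ to $S$. For
the others apply Lemma~\ref{local}, with no condition $F$ if $k=0$, and with
$F=\{v\text{ is $L_{k-1}$-bad}\}$ if $k\ge1$.

Since $W_L(v)^r\le\sum_{u\in\Lambda_L(v)}w(u)^r$, we have
$\sum_v\EE\,W_L(v)^r\le|\Lambda_L|S$. Next,
$\mathbf 1\{W_L(v)\ge\frac12\}\le2W_L(v)$. The sum of $W_L(v)$ over bad sites
is the mean number of bad sites within distance $L$ of the walk, and
$\EE M^{(1)}\le S$. Hence Lemma~\ref{bad}(ii) gives, for $L=L_k$ with $k\ge1$,
\[
\sum_{v\in\Lambda_R}\PP\big(W_L(v)\ge\tfrac12,\ v\text{ is $(L/2)$-bad}\big)
\le4|\Lambda_L|e^{-L^{\beta/3}}S+2^{2-\sqrt R}|\Lambda_R| .
\]
Altogether,
\[
S\le e^{L_0^{\beta/4}}\sum_v\PP\big(W_{L_0}(v)\ge\tfrac12\big)
+5S\sum_{k\ge0}|\Lambda_{L_k}|\,e^{L_k^{\beta/4}-rL_k^{\beta/3}}+\Delta_R ,
\]
where $\Delta_R$ decays faster than any power of $R$.

Choose $L_0$ so that the second term is at most $S/3$. Since $w(0)=1$ when
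$Z>0$, we have $S\ge\PP(Z>0)$, which is at least a fixed power of $1/R$. Thus
$\Delta_R\le S/3$ for large $R$. If $W_{L_0}(v)\ge\frac12$, some site of
$\Lambda_{L_0}(v)$ has $w\ge\delta:=1/(2|\Lambda_{L_0}|)$. The first term is
therefore at most $C\,\EE N_\delta$. Division by $\PP(Z>0)$ proves (\ref{key}).

Finally let $q<0$ in case (A), and fix a large $m$. Pack $k\ge c(m)R^d$ tubes
into $[1,R/2]\times[0,R/2]^{d-1}$, in an odd number of rows parallel to $e_1$.
Traverse the rows back and forth, starting at the site $e_1$, with the exit of
each tube adjacent to the entry of the next. Impose the event of
Lemma~\ref{tube} in every tube, and open a straight path from the last exit to
norm $R$. Also open the sites $0,-e_1,\dots,-Re_1$, and close all other
neighbours of $-e_1,\dots,-(R-1)e_1$.

All this has probability at least $e^{-Ckm\log m-CR}$ and produces at least
$e^{ckm^2}$ open walks. Exactly one open walk visits $-e_1$, and it has the
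smallest possible weight. So $0<w(-e_1)\le e^{-ckm^2}$, and
\[
\Mq q\ge\exp\big(k(c|q|m^2-Cm\log m)-CR\big).
\]
For $m$ large enough this exceeds $\exp(c_qR^d)$.
\end{proof}

For an integer $q\ge1$, $M^{(q)}$ is the mean number of sites shared by $q$
independent walks on the same cluster. By (\ref{flat}), the average overlap of
any fixed number of static walks is a positive fraction of their average
length. By Theorem~\ref{kin}(c), the same fraction for two planar kinetic walks
vanishes as a power of $R$.

\section{CONCLUSIONS}

Whether SAWs on critical percolation clusters are multifractal depends on how
they are weighted. For kinetic weights in $d=2$, the multifractality found
numerically in Refs.~\cite{BJ1,BJ2} is now proved: no two moments of order
$q\ge0$ have the same exponent. For equal weights, all positive moments scale
like the mean length in every dimension $d\ge2$. A dependence on $q>0$ seen in
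a simulation therefore cannot be an asymptotic property of that ensemble.

We have not proved that the upper limits defining $\tau(q)$ are limits, and we
have not computed $\nu^{(1)}$. Kinetic multifractality in $d=3,4,5$ also
remains open. Lemma~\ref{avoid} holds there, but our use of it rests on the
planar estimates (P2) and (P3).

\end{document}
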